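\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vass}{\textsc{VASS}}
\newcommand{\bvass}{\textsc{BrVASS}}
\newcommand{\bobr}{\textsc{BoBrVASS}}

\title{Reachability for One-Dimensional Bounded Branching VASS\\ is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study reachability for branching VASS whose counters may not exceed a bound given in binary. In 2019 Mazowiecki and Pilipczuk proved this problem EXPTIME-complete in every dimension at least~$2$, and left dimension~$1$ open between PSPACE and EXPTIME. We prove that in dimension~$1$ it is PSPACE-complete, which completes the classification. The reason is that smallest runs have singly exponential size. We then show that the bound on the counter is not needed: the same results hold for an unbounded integer counter with interval tests and with branching transitions that add or subtract. This also improves two EXPTIME upper bounds of Clemente, Lasota, Lazi\'c and Mazowiecki to PSPACE, which is optimal.
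\end{abstract}

\section{Introduction}

A vector addition system with states (\vass) is a finite automaton with counters over $\N$, which its transitions increase and decrease by constants. A branching \vass{} (\bvass) may also split its counter values between two computations that proceed independently, so its runs are trees. We write $d$-\vass{} and $d$-\bvass{} when there are $d$ counters.

The basic question about both models is \emph{reachability}. For \vass{} it is Ackermann-complete~\cite{LS19,CO21,Ler21}. For \bvass{} it was shown decidable only recently, first in dimension~$2$~\cite{BHLS25} and then, in a preprint, in general~\cite{BLS26}. Dimension~$1$ is much better understood. Table~\ref{tab} lists the results, which depend on how numbers are encoded.

\begin{table}[ht]
\centering
\caption{Reachability in dimension~$1$. Each problem is complete for the class shown.}\label{tab}
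\medskip
\begin{tabular}{c|c|c|c}
 & unary & binary & binary, bounded counter\\ \hline
$1$-\vass & NL~\cite{VP75} & NP~\cite{HKOW09} & PSPACE~\cite{FJ15}\\ \hline
$1$-\bvass & PTIME~\cite{GHLT16} & PSPACE~\cite{FLLMS17} & \textbf{PSPACE (this paper)}
\end{tabular}
\end{table}

The last column concerns systems that come with a bound, written in binary, on all counter values. Such a bound lets the system compare its counters with constants. Bounded \vass{} are closely related to timed automata~\cite{HOW12}, and Fearnley and Jurdzi\'nski~\cite{FJ15} proved that their reachability problem is PSPACE-hard with a single counter. Mazowiecki and Pilipczuk~\cite{MP19} studied bounded \bvass{} (\bobr). They proved that reachability is EXPTIME-complete in every dimension $d\ge2$, and also in dimension~$1$ if the counter can be doubled. They showed that a small $1$-\bobr{} cannot compute doubling, and asked whether reachability for $1$-\bobr{} is EXPTIME-hard or in PSPACE. To our knowledge this has remained open. The best known upper bound is also EXPTIME for two more general problems studied by Clemente, Lasota, Lazi\'c and Mazowiecki~\cite{CLLM17}: reachability for $1$-\bvass{} with subtraction, and non-emptiness for certain equations over sets of integers.

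\subparagraph*{Our contribution.}
We prove that reachability for $1$-\bobr{} is PSPACE-complete. In the first two columns of Table~\ref{tab}, branching raises the complexity as alternation would. In the last column it does not raise it at all.

A smallest run of a $1$-\bobr{} has at most exponential depth, so a priori its size could be doubly exponential. We show that it is singly exponential. The proof is an exchange argument, in which many copies of one subtree are replaced at once by smaller subtrees whose errors cancel.

The result extends to an unbounded integer counter with interval tests and subtraction. It follows that both problems from~\cite{CLLM17} are PSPACE-complete. The extension cannot be pushed much further, because divisibility tests for a single modulus make the problem EXPTIME-hard.

\subparagraph*{Organisation.}
Section~\ref{sec:prelim} defines the model and states the main theorem. Section~\ref{sec:guards} introduces the more general model and reduces all our upper bounds to a bound on the size of runs. We prove that bound for a bounded counter in Section~\ref{sec:small} and in general in Section~\ref{sec:unbounded}. Section~\ref{sec:limits} treats divisibility tests, and Section~\ref{sec:concl} concludes.

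\section{Preliminaries}\label{sec:prelim}

We write $[a,b]$ for the set of integers from $a$ to $b$. All numbers in the input are encoded in binary. Trees are finite, rooted and ordered, and the \emph{size} of a tree is its number of nodes. A \emph{branch} is a path from the root to a leaf. Two nodes are \emph{incomparable} if no branch contains both.

\subparagraph*{Branching VASS model.}
We use the definitions of~\cite{MP19}. A $d$-\bvass{} consists of a finite set of states $Q$, a state $q_0\in Q$, and finite sets of transitions $\Delta_1\subseteq Q\times\Z^d\times Q$ and $\Delta_2\subseteq Q^3$. Its configurations are the pairs $q(x)$ with $q\in Q$ and $x\in\N^d$. A \emph{partial run} is a tree labelled by configurations in which every inner node $p(x)$ has either
\begin{itemize}
\item one child $q(x+z)$, where $(p,z,q)\in\Delta_1$; or
\item two children $q_1(x_1)$ and $q_2(x_2)$, where $(p,q_1,q_2)\in\Delta_2$ and $x=x_1+x_2$.
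\end{itemize}
It is a \emph{run} if all leaves are labelled $q_0(0)$. A $d$-\bobr{} has in addition a bound $B\in\N$, and its configurations must satisfy $x\in[0,B]^d$.

\subparagraph*{The reachability problem.}
We write $p(x)\to^*q(y)$ if some partial run has root $p(x)$, one leaf $q(y)$, and all other leaves $q_0(0)$. The reachability problem asks whether $p(x)\to^*q(y)$, for a given system and given configurations.

\begin{theorem}\label{thm:main}
The reachability problem for $1$-\bobr{} is PSPACE-complete.
\end{theorem}

By~\cite{MP19} the problem is EXPTIME-complete for each $d\ge2$, so its complexity is now known in every dimension. The lower bound in Theorem~\ref{thm:main} holds already for $\Delta_2=\emptyset$, by~\cite{FJ15}. We prove the upper bound for the richer model defined next.

\section{An extension of $1$-\bobr{} with guards and subtraction}\label{sec:guards}

\begin{definition}
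A \emph{guarded system} is a tuple $\G=(Q,\Delta_1,\Delta_2,\Delta_-,F,G)$. Here $Q,\Delta_1,\Delta_2$ are as in a $1$-\bvass, $\Delta_-\subseteq Q^3$ is a set of \emph{subtraction transitions}, and $F\subseteq Q$. The function $G$ assigns to each state a non-empty interval of $\Z$, possibly infinite, called its \emph{guard}. The configurations are the pairs $q(x)$ with $x\in G(q)$.

A \emph{run} is a tree labelled by configurations. Each leaf is labelled $f(0)$ for some $f\in F$. Each inner node $p(x)$ obeys one of the two rules above, or has children $q_1(x_1)$ and $q_2(x_2)$ with $(p,q_1,q_2)\in\Delta_-$ and $x=x_1-x_2$.
\end{definition}

A run \emph{from} $c$ is a run whose root is labelled $c$. The \emph{value} of $q(x)$, or of a node with this label, is $x$. The \emph{norm} of $\G$ is the largest absolute value of a number occurring in $\Delta_1$ or as a finite endpoint of a guard. For guarded systems, the reachability problem asks whether a given configuration has a run.

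\begin{lemma}\label{lem:context}
Reachability for $1$-\bobr{} reduces in polynomial time to reachability for guarded systems with finite guards and no subtraction.
\end{lemma}
\begin{proof}
Suppose we ask whether $p(x)\to^*q(y)$. Add a copy $\hat r$ of every state $r$, and give all states the guard $[0,B]$. For $(r,z,s)\in\Delta_1$ add $(\hat r,z,\hat s)$. For $(r,s,t)\in\Delta_2$ add $(\hat r,\hat s,t)$ and $(\hat r,s,\hat t)$. Finally, add a state $f$ with guard $\{0\}$ and the transition $(\hat q,-y,f)$, and put $F=\{q_0,f\}$. In a run from $\hat p(x)$, the nodes with copied states form a path from the root to a node $\hat q(y)$. Hence such a run exists if and only if $p(x)\to^*q(y)$.
\end{proof}

Our main technical result is the following.

\begin{theorem}\label{thm:small}
Let $\G$ be a guarded system with $n$ states and norm at most $M$, where $M\ge1$. If a configuration $q(x)$ with $|x|\le M$ has a run, then it has a run of size $2^{O(n^2(n+\log M)^5)}$.
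\end{theorem}

We first derive its consequences. The next theorem, together with Lemma~\ref{lem:context}, gives Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:pspace}
The reachability problem for guarded systems is PSPACE-complete.
\end{theorem}
\begin{proof}
Hardness follows from~\cite{FJ15} and Lemma~\ref{lem:context}. For the upper bound, let $s$ be the size bound from Theorem~\ref{thm:small}, so that $\log s$ is polynomial in the input. All values in a run of size at most $s$ lie in $[-sM,sM]$, so they have polynomially many bits.

We guess a run using a stack, which initially holds the input configuration. At each step we pop a configuration. We either check that it may label a leaf, or guess valid children for it and push them in some order. We accept when the stack is empty. If the smaller of two sibling subtrees is always handled first, then the stack never holds more than $1+\log_2s$ configurations. (This is the usual Strahler number bound, see~\cite{ELS14}.) So the algorithm needs only polynomial space, and Savitch's theorem applies.
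\end{proof}

The problems from~\cite{CLLM17} are special cases. A \emph{$1$-\bvass{} with subtraction} is a guarded system in which every guard is $\N$. A \emph{system of equations} has the form $X_1=t_1,\dots,X_m=t_m$, with variables ranging over subsets of $\Z$. The terms $t_i$ are built from variables and constants $\{z\}$ by union, elementwise addition, and intersection with $\N$ or with $-\N$.

\begin{corollary}
Reachability for $1$-\bvass{} with subtraction is PSPACE-complete. So are membership and non-emptiness for a given variable in the least solution of a system of equations.
\end{corollary}
\begin{proof}
The first upper bound is immediate. For equations, introduce one state for every subterm, and a state $f$ with $F=\{f\}$. A constant $\{z\}$ has a transition to $f$ with update $-z$, and a sum has a branching transition. Variables, unions and intersections have transitions with update $0$ to their right-hand sides or arguments. An intersection has guard $\N$ or $-\N$, and all other guards are $\Z$. Then $t(x)$ has a run exactly when $x$ belongs to $t$ in the least solution. For non-emptiness of $X$, start in a new state with loops $+1$ and $-1$ and a transition to $X$.

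It is PSPACE-hard to decide whether a configuration $p(x)$ of a $1$-\bvass{} has a run~\cite{FLLMS17}. The sets $X_p=\{x: p(x)\text{ has a run}\}$ form the least solution of the equations that transcribe the transitions. Moreover, $x\in X_p$ if and only if $(X_p+\{-x\})\cap\N\cap-\N$ is non-empty. This gives all the lower bounds.
\end{proof}

We end the section with two simple tools for the proof of Theorem~\ref{thm:small}.

\begin{lemma}\label{lem:nosub}
For every guarded system there is one without subtraction, with twice as many states and the same norm, in which every original configuration has runs of exactly the same sizes.
\end{lemma}
\begin{proof}
For every state $q$ add a state $\bar q$ with guard $-G(q)$, and put it in $F$ if $q\in F$. Add $(\bar p,-z,\bar q)$ for each $(p,z,q)\in\Delta_1$, and $(\bar p,\bar q_1,\bar q_2)$ for each $(p,q_1,q_2)\in\Delta_2$. Replace each $(p,q_1,q_2)\in\Delta_-$ by the ordinary branching transitions $(p,q_1,\bar q_2)$ and $(\bar p,\bar q_1,q_2)$. By induction on $s$, each of $q(x)$ and $\bar q(-x)$ has a run of size $s$ in the new system if and only if $q(x)$ has one in the old system.
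\end{proof}

From now on guarded systems have no subtraction.

\begin{lemma}\label{lem:replace}
Let $b_1,\dots,b_m$ be pairwise incomparable nodes of a run, where $b_i$ is labelled $q_i(x_i)$. Replace the subtree at each $b_i$ by a run from $q_i(x_i+e_i)$. To the value of every proper ancestor $y$ of some $b_i$ add its \emph{shift}, which is the sum of $e_i$ over the nodes $b_i$ below $y$. If all shifted values respect their guards, then the result is a run.
\end{lemma}
\begin{proof}
The value of each such $y$ changes by the sum of the changes at its children. So the equation of the transition used at $y$ still holds.
\end{proof}

If $b_1,\dots,b_m$ are listed from left to right, then every shift is a sum of consecutive terms of $e_1,\dots,e_m$.

\section{Small runs for a bounded counter}\label{sec:small}

This section proves Theorem~\ref{thm:small} for finite guards. This case already suffices for Theorem~\ref{thm:main}.

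\begin{theorem}\label{thm:finite}
Let $\G$ be a guarded system with $n$ states and all guards contained in $[-B,B]$, where $B\ge1$. Let $h=\lceil\log_2(n(2B+1))\rceil$. Every configuration that has a run has one of size $2^{O(n^2h^5)}$.
\end{theorem}

The idea is as follows. We divide the configurations into polynomially many cells. If a configuration has cheaper neighbours on both sides, then an optimal run cannot contain many copies of it far from the ends of the guards, because we could trade them for a mixture of the neighbours. Conversely, many copies of a configuration that is not extreme in its cell produce such neighbours for a whole cell higher up in the run. A very large run exhibits the second situation so often that it must also exhibit the first.

Fix $\G$ as in the theorem. There are at most $2^h$ configurations, and $h\ge2$.

\subparagraph*{Weights.}
The \emph{weight} $w(c)$ of a configuration $c$ is the least number of leaves in a run from $c$, or $\infty$ if there is no such run. A run from $c$ is \emph{optimal} if it has $w(c)$ leaves and, subject to this, the least size. Every subtree of an optimal run is optimal. Consequently no configuration occurs twice on a branch of an optimal run. So branches have at most $2^h$ nodes, and nodes with equal labels are incomparable. It is therefore enough to bound the finite weights.

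\subparagraph*{Levels and cells.}
The \emph{slack} of $q(x)$ is the distance from $x$ to the nearer endpoint of $G(q)$. A configuration has \emph{level} $0$ if its slack is below $16$. It has level $k\ge1$ if its slack lies in $[2^{k+3},2^{k+4}-1]$. Slacks are at most $B<2^{h-1}$, so all levels lie in $[0,h-1]$, and a positive level is at most $h-5$. We will use the following property.
\begin{equation}\label{eq:slack}
\text{If $k\ge1$, then a shift of absolute value at most $8\cdot2^k$ is allowed at every level $\ge k$.}
\end{equation}

Two configurations $q(x)$ and $q(y)$ with the same state are in the same \emph{cell} if they have the same level $k$ and $\lfloor x/2^k\rfloor=\lfloor y/2^k\rfloor$. In that case $|x-y|<2^k$. In particular, cells of level $0$ are singletons. This is a Whitney decomposition of each guard. Each state has at most $32$ cells of level $0$. Its values of level $k\ge1$ lie in two intervals of $2^{k+3}$ integers, so they form at most $18$ cells. Hence the number of cells is at most
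\[
K=32nh .
\]
By the weight, level or cell of a node we mean that of its label.

\begin{definition}
A node $b$ is \emph{$k$-visible} from a node $a$ if $b$ is a proper descendant of $a$ and all nodes strictly between them have level at least $k$.

A cell of level $k$ is \emph{$S$-flanked} if for every $q(x)$ in it there are $e^-,e^+\in[1,3\cdot2^k]$ such that $q(x-e^-)$ and $q(x+e^+)$ are configurations of weight at most $S$.
\end{definition}

The first lemma uses flanked cells, and the second one produces them.

\begin{lemma}\label{lem:exchange}
Let $c$ be a configuration of level $k\ge1$ whose cell is $S$-flanked, where $S<w(c)$. Let $a$ be a node of an optimal run. Then fewer than $2^h$ nodes labelled $c$ are $k$-visible from $a$.
\end{lemma}
\begin{proof}
Suppose otherwise. Let $c=q(x)$, take $e^-$ and $e^+$ from the definition, and put $m=e^-+e^+$. Then $m\le6\cdot2^k\le2^h$, so we can choose nodes $b_1,\dots,b_m$ labelled $c$ and $k$-visible from $a$, listed from left to right.

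For $i\in[0,m]$ let $r_i\in[0,m-1]$ be the remainder of $ie^+$ modulo $m$, and for $i\ge1$ let $e_i=r_i-r_{i-1}$. Each $e_i$ equals $e^+$ or $-e^-$. Every sum of consecutive terms $e_i$ has absolute value less than $m$, and the sum of all of them is $r_m-r_0=0$.

Apply Lemma~\ref{lem:replace} to the subtree at $a$, replacing the subtree at each $b_i$ by an optimal run from $q(x+e_i)$. The shift of $a$ is $0$. Every other shifted node has level at least $k$, so its shift is allowed by~\eqref{eq:slack}. Each replacement has at most $S<w(c)$ leaves. We obtain a run from the label of $a$ with fewer leaves, which contradicts optimality.
\end{proof}

\begin{lemma}\label{lem:flank}
Let $u$ be a node of an optimal run, of level $k\ge1$ and weight at most $S$. Let $c$ be a configuration of level at most $k$ such that at least $2^h$ nodes labelled $c$ are $k$-visible from $u$. Suppose that the cell of $c$ contains configurations $c^-$ and $c^+$ of weight at most $S$, whose values are respectively smaller and larger than that of $c$. Then the cell of $u$ is $(2^hS)$-flanked.
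\end{lemma}
\begin{proof}
Let $u$ be labelled $q(x)$, and let $e$ be the value of $c^+$ minus the value of $c$. Then $1\le e<2^k$. Put $j=\lceil2^k/e\rceil$, so that $j\le2^k$ and $2^k\le je<2\cdot2^k$.

In the subtree at $u$, choose $j$ nodes labelled $c$ that are $k$-visible from $u$, and replace their subtrees by optimal runs from $c^+$. All shifted nodes, including $u$, have level at least $k$, and their shifts are at most $je$. By~\eqref{eq:slack} and Lemma~\ref{lem:replace}, we get a run from $q(x+je)$ with at most $S+jS\le2^hS$ leaves. Every $q(y)$ in the cell of $u$ satisfies $|x-y|<2^k$, and hence $0<x+je-y<3\cdot2^k$. This provides $e^+$ for $q(y)$. The same argument with $c^-$ provides $e^-$.
\end{proof}

Both lemmas need many copies of one configuration. We find them along a typical branch. Put $Z=2^{4h}$, and define the \emph{rank} of a node $a$ of an optimal run as $\rk(a)=\lfloor\log_Zw(a)\rfloor$. Ranks do not increase as we go down, and leaves have rank $0$.

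\begin{lemma}\label{lem:branch}
Every optimal run has a branch with the following properties.
\begin{enumerate}
\item[(i)] Every integer between $0$ and the rank of the root is the rank of a node on the branch.
\item[(ii)] Suppose that $a$ and $b$ lie on the branch, that $b$ is $k$-visible from $a$ for some $k\in[0,h]$, and that $\rk(a)\ge\rk(b)+2$. Then at least $2^h$ nodes with the label of $b$ are $k$-visible from $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W$ be the number of leaves of the run. For a node $a$, a configuration $c$ and $k\in[0,h]$, consider the nodes labelled $c$ that are $k$-visible from $a$. Let $L(a,c,k)$ be the set of leaves of their subtrees. Call this set \emph{light} if it has fewer than $2^{-3h}w(a)$ elements.

Each leaf lies in the subtrees of at most $2^h$ nodes, so $\sum_aw(a)\le2^hW$. There are at most $2^h(h+1)\le2^{2h}$ pairs $(c,k)$. The light sets therefore cover fewer than $2^{2h}\cdot2^{-3h}\cdot2^hW=W$ leaves. Take the branch to a leaf that they do not cover.

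Let $a$ and $b$ lie on this branch, where $b$ is labelled $c$ and is $k$-visible from $a$. The chosen leaf belongs to $L(a,c,k)$, so this set is not light. If $m$ nodes labelled $c$ are $k$-visible from $a$, then
\begin{equation}\label{eq:copies}
m\cdot w(b)\ge2^{-3h}w(a).
\end{equation}
Under the assumption of (ii) we have $w(a)>Z\,w(b)$, and so $m>2^h$.

For (i), let $b$ be a child of $a$ and take $k=h$. No node has level $h$, so only children are $h$-visible, and $m\le2$. Now~\eqref{eq:copies} gives $w(b)\ge w(a)/Z$. Thus the rank drops by at most $1$ at each step of the branch.
\end{proof}

The last lemma finds a place on the branch where Lemmas~\ref{lem:exchange} and~\ref{lem:flank} can be applied to the same node.

\begin{lemma}\label{lem:pattern}
Fix a branch as in Lemma~\ref{lem:branch}, and an interval $J$ of $4h^2$ integers between $0$ and the rank of the root. There are nodes $a,u,v$ on the branch, with ranks in $J$, such that
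\begin{itemize}
\item $\rk(a)\ge\rk(u)+2$ and $\rk(u)\ge\rk(v)+2$;
\item if $k$ is the level of $u$, then $v$ has level at most $k$, and all nodes strictly between $a$ and $v$ have level at least $k$.
\end{itemize}
\end{lemma}
\begin{proof}
For $i\in J$, let $\mu_i\in[0,h-1]$ be the least level of a node of rank $i$ on the branch. Call $i$ a \emph{valley} if $i-1,i+1\in J$ and $\mu_i\le\min(\mu_{i-1},\mu_{i+1})$.

Every subinterval of $J$ with $2h+1$ elements has a valley that is not one of its endpoints. Indeed, start from its middle, and move to a neighbour with strictly smaller $\mu$ for as long as possible. There are at most $h-1$ moves, so we never reach an endpoint.

Since $4h^2\ge(h+1)(2h+1)+1$, there are $h+1$ disjoint such subintervals of $J\setminus\{\max J\}$. Choose such a valley in each. Two of them, say $j<i$, satisfy $\mu_j=\mu_i$; call this number $k$. Note that $j\le i-2$ and $i+2\in J$.

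On the branch, let $u$ be a node of rank $i$ and level $k$, and let $a$ be the lowest node of rank $i+2$. Let $v$ be the highest node that has rank at most $i-2$ and level at most $k$. As $\mu_j=k$, this node exists and has rank at least $j$. Consider a node strictly between $a$ and $v$. If its rank is $i-1$, $i$ or $i+1$, then its level is at least $k$ because $i$ is a valley. Otherwise its rank is at most $i-2$, and its level exceeds $k$ by the choice of $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Put $E=4h^2(2K+1)+2$ and $S_i=Z^{iE}$. We show that every finite weight is less than $S_{K+1}$. Optimal runs then have size at most $2^hS_{K+1}=2^{h+4h(K+1)E}=2^{O(n^2h^5)}$, as required.

The set of $S_i$-flanked cells can only grow with $i$, and there are at most $K$ cells. So we can fix $i\in[0,K]$ such that
\begin{equation}\label{eq:stable}
\text{every $S_{i+1}$-flanked cell is $S_i$-flanked.}
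\end{equation}
Put $S=S_{i+1}/Z$. Call a configuration \emph{extreme} if it has weight at most $S$ and, among the configurations of weight at most $S$ in its cell, it has the smallest or the largest value. There are at most $2K$ extreme configurations.

Suppose that some configuration has finite weight at least $S_{K+1}$. Take an optimal run from it and a branch given by Lemma~\ref{lem:branch}. Consider the ranks $iE+1,\dots,(i+1)E-2$. They all occur on the branch, and a node with such a rank has weight strictly between $S_i$ and $S$. Split these ranks into $2K+1$ intervals of $4h^2$ integers. Each extreme configuration occurs at most once on the branch. Hence for one of the intervals, say $J$, no node of the branch with rank in $J$ has an extreme label.

Apply Lemma~\ref{lem:pattern} to $J$, obtaining $a,u,v$ and $k$. The label of $v$ has weight at most $S$ and is not extreme. So its cell contains configurations of weight at most $S$ on both sides of it. In particular, this cell is not a singleton, so $v$ has positive level and $k\ge1$.

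The node $v$ is $k$-visible from $u$. By Lemma~\ref{lem:branch}(ii), so are at least $2^h$ nodes with the label of $v$. Lemma~\ref{lem:flank} shows that the cell of $u$ is $(2^hS)$-flanked, and thus $S_{i+1}$-flanked. By~\eqref{eq:stable} it is $S_i$-flanked, while $S_i<w(u)$.

The node $u$ is in turn $k$-visible from $a$. By Lemma~\ref{lem:branch}(ii), so are at least $2^h$ nodes with the label of $u$. This contradicts Lemma~\ref{lem:exchange}.
\end{proof}

\section{Removing the bound}\label{sec:unbounded}

To finish the proof of Theorem~\ref{thm:small}, we show that smallest runs use only exponentially large values. Bounding the counter is a standard step in dimension~$1$; compare~\cite{GHLT16,FLLMS17,CLLM17}. Our argument is a branching form of the hill-cutting of Valiant and Paterson~\cite{VP75}.

Fix a guarded system with $n$ states and norm at most $M$, where $M\ge1$, and put
\[
D=2^{n+1}M,\qquad C=(n+1)D .
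\]

\begin{proposition}\label{prop:values}
Let $|x|\le M$. In a run of least size from $q(x)$, all values lie in $[-C^{16},C^{16}]$.
\end{proposition}

We use two facts repeatedly. First, a guard that contains a number greater than $M$ contains all numbers greater than $M$. Second, a node of value $x>2M$ has a child of value at least $x/2$. Negating all values, updates and guards gives another guarded system, so every statement below has a mirror image for negative values.

A \emph{loop} in a run is a path from a node $u$ to a proper descendant $v$ with the same state. Its \emph{gain} is the value of $u$ minus the value of $v$. To \emph{cut} the loop, we replace the subtree at $u$ by the subtree at $v$ and subtract the gain from all proper ancestors of $u$. Several disjoint loops on a branch can be cut at once; each remaining node then loses the total gain of the loops strictly below it. As in Lemma~\ref{lem:replace}, this preserves the equations of all transitions, so only the guards need checking.

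\begin{lemma}\label{lem:path}
Let $A,m\ge1$ be integers and let $A'=(n+1)A$. Let $x_0,\dots,x_r$ be the values along a path in a run, read downwards or upwards. Suppose that $x_{i+1}-x_i\le A$ for all $i$, and that $x_r-x_0\ge m(A')^2$. Then for some $g\in[1,A']$ there are $m$ disjoint intervals $[i,j]$ such that positions $i$ and $j$ have the same state and $x_j-x_i=g$.
\end{lemma}
\begin{proof}
For $0\le t<(n+1)mA'$, let $i_t$ be the first index with $x_{i_t}\ge x_0+tA$. Then $x_{i_t}<x_0+(t+1)A$, so the indices $i_t$ strictly increase. Split them into $mA'$ groups of $n+1$ consecutive terms. In each group two positions have the same state, and their values differ by a number in $[1,A']$. Some difference occurs in at least $m$ groups.
\end{proof}

\begin{lemma}\label{lem:one}
If $\rho$ is a run from $q(x)$ and $x>D$, then for some $g\in[1,D]$ the configuration $q(x-g)$ has a run smaller than $\rho$.
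\end{lemma}
\begin{proof}
Follow the branch that always goes to a child of largest value. For $i\in[0,n]$, let $u_i$ be its first node of value at most $2^{i+1}M$. This node is not the root, and its parent has value greater than $2^{i+1}M$. So the value of $u_i$ exceeds $2^iM$.

For some $j>i$, the nodes $u_j$ and $u_i$ have the same state. They delimit a loop of gain $g\in[1,D]$, which we cut. The proper ancestors of $u_j$ had larger values than $u_j$. They now have larger values than $u_i$, hence larger than $M$, and so they respect their guards.
\end{proof}

\begin{lemma}\label{lem:many}
Let $m\ge1$ be an integer, and let $\rho$ be a run from $q(x)$ with $x\ge4m^2C^3$. There is $g\in[1,C]$ such that for every $i\in[1,m]$ the configuration $q(x-ig)$ has a run smaller than $\rho$.
\end{lemma}
\begin{proof}
Let $U$ be the set of nodes that, together with all their ancestors, have value greater than $2mC$. It contains the root. Lowering a value in $U$ by at most $mC$ respects the guard. Let $V$ be the set of nodes outside $U$ that have a parent in $U$ and value greater than $D$. The nodes of $V$ are pairwise incomparable and have values at most $2mC$.

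Suppose first that $|V|\ge mD$. Apply Lemma~\ref{lem:one} to the subtree at each node of $V$. Some $m$ of these subtrees give the same $g\in[1,D]$. Replacing $i$ of them lowers only nodes of $U$, each by at most $mC$. By Lemma~\ref{lem:replace} this yields the required run.

Now suppose that $|V|<mD$, and consider the tree $T=U\cup V$. Every node of $U$ has a child of value greater than $mC\ge D$, and this child lies in $T$. So the leaves of $T$ are exactly the nodes of $V$. At every node with two children in $T$, delete the edges to these children. This splits $T$ into $2|V|-1<2mD$ paths.

Define the \emph{rise} of such a path as the value at its top minus the value at its bottom. The value of a node with two children is the sum of their values. Hence $x$ equals the sum of all rises plus the sum of the values in $V$. The latter sum is less than $mD\cdot2mC\le2m^2C^3$, so the rises sum to more than $2m^2C^3$. Therefore some path has rise at least $mC^2$.

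Going up this path, each step increases the value by at most $D$. Indeed, the step either uses a transition from $\Delta_1$, or adds the value of a sibling outside $T$. By Lemma~\ref{lem:path} with $A=D$, the path contains $m$ disjoint loops of the same gain $g\in[1,C]$. Cutting $i$ of them lowers only nodes of $U$, each by at most $mC$, and yields the required run.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:values}]
Put $A=4C^5$, $A'=(n+1)A$ and $H=M+CA'$. Since $C\ge4(n+1)$, we have $A'\le C^6$. Consequently $C^{16}\ge4(A')^2C^3$ and $C^{16}\ge H+A+C(A')^2$.

Suppose that the proposition fails. By symmetry we may assume that some node $b$ has value greater than $C^{16}$. Lemma~\ref{lem:many} with $m=A'$ gives $g\in[1,C]$ such that, for any $i\in[1,A']$, the subtree at $b$ can be replaced by a smaller run whose root value is lower by $ig$.

Let $b_0,\dots,b_r=b$ be the longest downward path that ends in $b$ and has all values greater than $H$. Lowering any of these values by at most $CA'$ respects the guard. The root has value at most $M$, so $b_0$ has a parent, and this parent has value at most $H$. We distinguish two cases.

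\emph{Case 1: some $b_j$ has a sibling $b'$ of value at most $-A$.} Apply the mirror image of Lemma~\ref{lem:many}, with $m=C$, to the subtree at $b'$. It gives $g'\in[1,C]$ and a smaller run whose root value is higher by $gg'$. Put this run at $b'$, and put at $b$ a smaller run whose root value is lower by $gg'$. The nodes $b_j,\dots,b_{r-1}$ are lowered by $gg'\le CA'$, and all other shifts are $0$.

\emph{Case 2: there is no such sibling.} Then the value of each $b_j$ exceeds that of its parent by at most $A$. In particular $b_0$ has value at most $H+A$, so the value grows by at least $C(A')^2$ from $b_0$ to $b_r$. By Lemma~\ref{lem:path} with $m=C$, this path contains $C$ disjoint loops of the same gain $-g'$, where $g'\in[1,A']$. Cut $g$ of them, and at the same time put at $b$ a smaller run whose root value is lower by $gg'$. Each remaining node of the path is lowered by an amount in $[0,gg']$, and $gg'\le CA'$. At the proper ancestors of $b_0$ the changes cancel.

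In both cases we obtain a smaller run from $q(x)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
By Lemma~\ref{lem:nosub} we may assume that there is no subtraction. By Proposition~\ref{prop:values}, the configuration $q(x)$ still has a run after we intersect all guards with $[-C^{16},C^{16}]$. Now apply Theorem~\ref{thm:finite} with $B=C^{16}$, for which $h=O(n+\log M)$.
\end{proof}

\section{Limitations of the result}\label{sec:limits}

The proofs use that guards are intervals, so that small shifts are allowed away from the endpoints. This assumption cannot be dropped unless PSPACE equals EXPTIME.

\begin{proposition}
Suppose that guards may also be arithmetic progressions $\{0,P,2P,\dots,BP\}$, with $P$ and $B$ given in binary. Then reachability is EXPTIME-hard, even if all guards are finite, there is no subtraction, and only one such progression is used.
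\end{proposition}
\begin{proof}
A \emph{doubling transition} from $p$ to $q$ allows a node $p(x)$ to have the single child $q(2x)$. Reachability for $1$-\bobr{} with doubling transitions is EXPTIME-hard~\cite[Sections~3 and~4]{MP19}. Apply the construction of Lemma~\ref{lem:context} to such a system with bound $B$, copying doubling transitions like other unary ones. It remains to simulate doubling.

Put $P=2B+3$. For a doubling transition from $p$ to $q$, add new states $r_1,r_2,r_3$ and a path $p,r_1,r_2,r_3,q$ of transitions with update $0$. Add also the transitions $(r_1,P-1,r_1)$ and $(r_3,2-P,r_3)$. The guard of $r_1$ and $r_3$ is $[0,BP]$, and the guard of $r_2$ is $\{0,P,\dots,BP\}$.

Start from $p(x)$ with $x\in[0,B]$. After $j$ iterations at $r_1$ the value is $x-j+jP$. The guard of $r_1$ forces $j\le B$, and then the guard of $r_2$ forces $j=x$. After $i$ iterations at $r_3$ the value is $(x-i)P+2i$. This exceeds $B$ if $i<x$, is negative if $i>x$, and equals $2x$ if $i=x$. So the new states lead exactly to $q(2x)$, provided that $2x\le B$.
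\end{proof}

\section{Conclusion}\label{sec:concl}

Reachability for bounded branching VASS is PSPACE-complete in dimension~$1$ and, by~\cite{MP19}, EXPTIME-complete in all higher dimensions. In dimension~$1$ the complexity stays the same when the bound is replaced by arbitrary interval guards and subtraction is allowed.

We leave two questions open. The first is the exact size of smallest runs. A system that counts down from $B$ shows that the size can be exponential, but we do not expect the polynomial in the exponent of Theorem~\ref{thm:finite} to be optimal.

The second is the complexity of reachability for unbounded $2$-\bvass, which is decidable~\cite{BHLS25} and PSPACE-hard. Mazowiecki and Pilipczuk reduced reachability for $1$-\bobr{} to this problem, as a possible route to an EXPTIME lower bound. By Theorem~\ref{thm:main}, that reduction gives no more than PSPACE-hardness. Our upper bound does not transfer directly either. With two counters, levels are no longer linearly ordered, and a cell can have many extreme points.

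\end{document}
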